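\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[3-stack-sortable permutations]
{Asymptotic enumeration of 3-stack-sortable permutations\\
Trees with two labels and a logarithmic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w_n$ be the number of permutations of length $n$ that are sorted by three
passes through a stack, and let $\mu$ be the growth rate of this sequence. We
prove that $\sum_{n>n_0}n^2w_n\mu^{-n}$ has order $1/\log n_0$. This determines
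both exponents in the asymptotic form conjectured by Defant, Elvey Price and
Guttmann. It also shows that $w_n$ is not $P$-recursive, whereas one and two
passes give algebraic generating functions. The proof replaces the permutations
by plane trees whose vertices carry two labels, and follows these labels along a
branch.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Our main results}
Let $w_n$ be the number of 3-stack-sortable permutations of length $n$. Let
$W(t)=\sum_{n\ge1}w_nt^n$, let $t_c$ be its radius of convergence, and put
$\mu=1/t_c$. We will prove that $W''(t_c)$ is finite and that
\[
W''(t_c)-W''(t)\asymp\frac1{\log\frac1{t_c-t}}\quad(t\uparrow t_c),
\qquad
\sum_{n>n_0}n^2w_n\mu^{-n}\asymp\frac1{\log n_0}.
\]
Here $f\asymp g$ means that $f/g$ stays between two positive constants.

It follows that $W(t)$ is not $D$-finite. So the numbers $w_n$ satisfy no linear
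recurrence with polynomial coefficients, and no product formula like the one for
two passes exists. It also follows that the only possible exponents in a formula
$w_n\sim c\,\mu^nn^{-\alpha-1}(\log n)^{-\lambda}$ are $\alpha=2$ and $\lambda=2$.
A formula of this shape was conjectured in \cite{DEG}, with the numerical estimate
$\alpha=2.0\pm0.25$. To our knowledge, neither the nature of $W(t)$ nor the order
of its singularity was known. Our estimate concerns sums of the $w_n$. We do not
prove an asymptotic formula for the individual terms, and we do not compute $\mu$.

We use trees resembling those of B\'ona \cite{Bona}, who counted 1342-avoiding
permutations by trading them for labeled plane trees. In those trees the label of
a vertex exceeds the sum of the labels of its children by a bounded amount, and
they could be counted through planar maps. Our trees have two such labels, and no
formula for their number is available, so we study them directly. At $t=t_c$ the
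two labels of a large subtree turn out to be almost proportional. The logarithm
comes from the slow decay of the deviation from proportionality.

\subsection{Definitions and background}
The stack-sorting map $\mathsf s$ fixes the empty word and sends $LnR$, where $n$
is the largest entry, to $\mathsf s(L)\mathsf s(R)n$. A permutation is
\emph{$k$-stack-sortable} if $k$ applications of $\mathsf s$ make it increasing
\cite{West}. For $k=1$ we get the Catalan numbers. For $k=2$, West conjectured and
Zeilberger \cite{Zeil} proved the formula $2(3n)!/((n+1)!(2n+1)!)$. These
permutations correspond to nonseparable planar maps \cite{GW}, and hence to one of
the families of labeled trees in \cite{CJS}.

For $k=3$, Defant \cite{Defant} found a recurrence with two extra parameters and
proved that $\lim w_n^{1/n}$ exists. Defant, Elvey Price and Guttmann \cite{DEG}
turned the recurrence into a functional equation, computed 1000 terms, and
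estimated $\mu\approx9.699636$. Their equation, Theorem~\ref{deg} below, is the
only fact about stack sorting that we use. Figure~1 summarizes the situation.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
passes & generating function & subexponential factor\\\hline
1 & algebraic & $n^{-3/2}$\\\hline
2 & algebraic \cite{Zeil} & $n^{-5/2}$ \cite{Zeil}\\\hline
3 & not $D$-finite (this paper) & $n^{-3}(\log n)^{-2}$ on average (this paper)\\\hline
\end{tabular}

\smallskip Figure 1
\end{center}

Several of our tools have a history. The use of double roots of a discriminant is
the quadratic method of Tutte and Brown. Drmota, Noy and Yu \cite{DNY} showed that
positive equations with one catalytic variable generically give the factor
$n^{-5/2}$. Integrating along the zero set of a kernel is the method of
\cite{FIM}, and our functions $\rho_1,\rho_2$ are approximate versions of Tutte's
invariants, as used in \cite{BBR}. The factor $n^{-3}(\log n)^{-2}$ was found by
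Bousquet-M\'elou and Courtiel \cite{BC} in an exactly solved model of planar maps.

A series is \emph{$D$-finite} if it satisfies a nontrivial linear differential
equation with polynomial coefficients. This happens exactly when its coefficients
are \emph{$P$-recursive}, that is, satisfy a linear recurrence with polynomial
coefficients. We need the following consequence of theorems of Chudnovsky, Katz and
Andr\'e \cite{Andre}, which was applied to lattice walks in \cite{BRS}. Suppose a
$D$-finite series has integer coefficients and radius of convergence
$t_c\in(0,\infty)$. Then just to the left of $t_c$ it is a finite sum of terms
\begin{equation}\label{fuchs}
(t_c-t)^{q}\log^k(t_c-t)\,g(t),
\end{equation}
where $q$ is rational, $k\ge0$ is an integer, and $g$ is analytic at $t_c$.

Throughout, $c$ and $C$ are positive constants that may change from line to line.

\section{The correspondence between trees and permutations}

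\begin{definition}
A \emph{bilabeled tree} is a rooted plane tree in which every vertex has a label
$(i,j)$ of nonnegative integers, obtained by one of the following rules.
\begin{itemize}
\item A leaf has label $(e_1+e_2,\,f_1+f_2)$.
\item A vertex whose only child has label $(i,j)$ has label $(i+e_1,\,j+1)$.
If $j\ge1$, it may instead have label $(i+e_1,\,j-1+f_1+f_2)$.
\item A vertex whose two children have labels $(i,j)$ and $(i',j')$, where
$j\ge1$ and $i'\ge1$, has label $(i+i'-1+e_1,\,j+j')$.
\end{itemize}
The numbers $e_1,e_2,f_1,f_2$ are 0 or 1. At each vertex, the rule and the numbers
it uses are part of the structure.
\end{definition}

Give a tree with $n$ vertices and root label $(i,j)$ the weight $t^nx^ia^j$, and
let $Q$ be the sum of all weights. For a series $H$ in $x$ and $a$, write $H_{ij}$
for its coefficients, $H_A=H(x,0)$ and $H_B=H(0,a)$. Put
\[
y=1+x,\qquad b=1+a,\qquad z=b^2/a,\qquad A=Q_A,\qquad B=Q_B,
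\]
\[
U=Q-A,\qquad T=(Q-B)/x,\qquad N=z+T.
\]
Removing the root of a tree gives
\begin{equation}\label{main}
Q=ty\,(yb^2+aQ+UN).
\end{equation}

\begin{theorem}[\cite{DEG}]\label{deg}
The unique solution of \eqref{main} in $\mathbb Z[x,a][[t]]$ satisfies
$Q_{00}=W(t)$.
\end{theorem}

So $w_n$ is the number of bilabeled trees with $n$ vertices and root label $(0,0)$.

\begin{example}
We have $Q=ty^2b^2+2t^2y^3b^3+\cdots$, and the first values of $w_n$ are
$1,2,6,24,114,606,3494$.
\end{example}

\begin{lemma}\label{trees}
\begin{enumerate}
\item[(a)] In a tree with $n$ vertices, every label has $j\le n+1$.
\item[(b)] $Q=ty^2b^2+2t^2y^3b^3+y^3b^2\widetilde Q$, where $\widetilde Q$ has
nonnegative coefficients.
\item[(c)] Any root label can be changed into any other by adding a fixed
configuration of vertices above the root.
\item[(d)] All the series $Q_{ij}(t)$ have radius of convergence
$t_c\in(0,\infty)$, and they converge at $t_c$.
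\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow by induction on the power of $t$ in \eqref{main}. For (c),
the rules allow the moves $(0,1)$ and $(1,1)$, the move $(0,-1)$ when $j\ge1$, and
the move $(-1,1)$ when $i\ge1$. The last one uses a left sibling that is a leaf
labeled $(0,1)$. These moves connect all labels.

The number of trees grows at most exponentially, and by (c) all the radii agree.
Moreover $Q_{11}\ge t^kQ_{12}\ge t^{k+1}Q_{11}^2$ for some $k$. So $t_c$ is finite
and $Q_{11}$ stays bounded as $t\uparrow t_c$. By (c), so does every $Q_{ij}$.
\end{proof}

The passage from a vertex to its parent is described by the linear operator
\begin{equation}\label{L}
LH=ty\Bigl(aH+N(H-H_A)+\frac Ux(H-H_B)\Bigr)=SH-tyNH_A-ty\frac UxH_B,
\end{equation}
where
\[
S=ty\,(a+N+U/x).
\]
The operator $L$ has nonnegative entries. Put $\cG=\sum_{m\ge0}L^m$.
Differentiating \eqref{main} gives
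\begin{equation}\label{marks}
\begin{gathered}
G:=\partial_tQ=\cG(Q/t),\qquad \partial_t^2Q=\cG V,\\
V=\frac2tLG+\frac{2ty}x(G-G_A)(G-G_B).
\end{gathered}
\end{equation}
The series $t^2\partial_t^2Q$ counts trees with an ordered pair of distinct marked
vertices. In $\cG V$, the series $V$ accounts for the subtree at their last common
ancestor, and $\cG$ for the branch from there to the root.

\section{The critical point}

We call the exponents $\xi=(\xi_1,\xi_2)$ of the terms of $S$ \emph{steps}. They
satisfy $\xi_1,\xi_2\ge-1$, and they include $(0,\pm1)$ and $\pm(1,-1)$. So for
$x,a>0$, the function $S\in(0,\infty]$ of $(\log x,\log a)$ is lower
semicontinuous, is strictly convex where it is finite, and tends to infinity at
infinity. Also $S/t$ increases with $t$, and $Q$ is finite wherever $S$ is.

Put $v=1/(ty)$ and $d=v-a$, and regard
\[
E(T)=yb^2+(B+xT)(z+T-d)-A(z+T)
\]
as a quadratic polynomial in $T$. Equation \eqref{main} says that $E(T)=0$, and we
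have $E'(T)=xv(S-1)$. Let $T_0$ be the zero of $E'$. Then
\begin{equation}\label{disc}
T-T_0=\frac v2(S-1),\qquad (S-1)^2=D:=-\frac{4E(T_0)}{xv^2}.
\end{equation}
Both $T_0$ and $D$ are polynomials in $A(x)$ and $B(a)$, with coefficients that are
rational in $t,x,a$. With $c_1=(z+T_0)/v$ and $c_2=(d-z-T_0)/v$, we have
\begin{equation}\label{cc}
\begin{gathered}
tyN=c_1+\frac{S-1}2,\qquad ty\frac Ux=c_2+\frac{S-1}2,\\
\frac{\partial D}{\partial A}=\frac{4c_1}{xv},\qquad
\frac{\partial D}{\partial B}=\frac{4c_2}{xv}.
\end{gathered}
\end{equation}
In particular, these two derivatives are positive wherever $S\le1$.

\begin{lemma}\label{min}
If $t<t_c$, then $\min S<1$. If $t=t_c$, then $\min S=1$, and the minimum is
attained at a single point $(x_*,a_*)$.
\end{lemma}
\begin{proof}
Let $t<t_c$, and suppose that $S>1$ everywhere. By compactness, the same holds for
the sum of a finite set of terms of $S$ that includes the four steps above. At the
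minimum of this finite sum, its terms are proportional to a probability
distribution of mean zero. By the local limit theorem, the corresponding walk is at
its starting point at time $n$ with probability at least $c/n$, for infinitely many
$n$. So for some $n$ the closed walks of length $n$ have total weight greater
than~1. Started at $(K,K)$ with $K$ large, these walks stay off the axes, where $L$
is multiplication by $S$. Repeating them makes $G_{KK}$ infinite, which is absurd.

Hence $\min S\le1$ for all $t<t_c$, and the inequality is strict because $S/t$
increases. The sets $\{S\le1\}$ are compact and nested, so $\min S\le1$ at $t_c$ as
well.

Suppose that $S(x,a)<1$ at $t=t_c$. Consider the Banach algebra of series with norm
$\sum|H_{ij}|x^ia^j$. There the derivative $L$ of the right side of \eqref{main}
has norm at most $S(x,a)<1$. The implicit function theorem then continues $Q$, and
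with it $W$, analytically past $t_c$. This contradicts Pringsheim's theorem.
Uniqueness follows from strict convexity.
\end{proof}

Derivatives at $(x_*,a_*)$ will mean the sums of the differentiated series.

\begin{lemma}\label{drift}
At $t=t_c$, both first derivatives of $S$ vanish at $(x_*,a_*)$. Moreover
$A'''(x_*)$ and $B'''(a_*)$ are finite.
\end{lemma}
\begin{proof}
Let $t<t_c$ and $S(x_0,a_0)<1$. We first show that $Q$ converges beyond
$(x_0,a_0)$. There is an $a_1<a_0$ with $S(x_0,a_1)=1$, and $S_a<0$ at that point.
For $x$ slightly below $x_0$, the function $S(x,\cdot)-1$ has a zero near $a_1$,
and there $D=D_a=0$. View these as two analytic equations in $x$ and the unknowns
$A$ and $a$. Their Jacobian is $\pm(\partial D/\partial A)\cdot2S_a^2\ne0$. So $A$
is analytic at $x_0$, and by Pringsheim's theorem it converges beyond $x_0$. The
same argument, with the variables exchanged, applies to $B$. Since $D(x_0,a_0)>0$,
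formula \eqref{disc} continues $Q(\lambda x_0,\lambda a_0)$ analytically through
$\lambda=1$. Pringsheim's theorem now proves the claim.

So $S$ has its minimum at an interior point $(x_t,a_t)$. There $\nabla S=0$,
$\nabla D=0$, and $D_{xx}=-2(1-S)S_{xx}\le0$. As $t\uparrow t_c$, this point tends
to $(x_*,a_*)$. The steps are bounded below, so the relations $S\le1$ and
$\nabla S=0$ keep $A,A',B,B'$ bounded at $(x_t,a_t)$. Now $D_{xx}$ equals
$(\partial D/\partial A)A''$ plus a continuous function of $t,x,a,A,A',B$. Hence
$A''$ is bounded too, and so is $B''$.

Therefore the values of $A,A',B,B'$ converge to their values at $t_c$ and
$(x_*,a_*)$. By Fatou's lemma, $A''(x_*)$ is finite, and at $(x_*,a_*)$ we have
$D_x=0$ and $D_{xx}\le0$. As $D=(S-1)^2$, this forces $S_x=0$. In the same way
$S_a=0$.

Finally, let $h=x_*-x$ and write $A=A_2-R$, where $A_2$ is the Taylor polynomial of
degree two. Then $R/h^3\to A'''(x_*)/6\in[0,\infty]$. We know that
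$D(x,a_*)=o(h^2)$. Replacing $A$ by $A_2$ in $D(x,a_*)$ gives an analytic function
that is $o(h^2)$, hence $O(h^3)$. Thus
$0\le D=O(h^3)-(\partial D/\partial A+o(1))R$, and $A'''(x_*)$ is finite. The proof
for $B$ is the same.
\end{proof}

From now on $t=t_c$, unless we say otherwise. By the last two lemmas, the terms of
$S(x_*,a_*)$ are the probabilities of a random step $\xi$ of mean zero. The
functions $T_0,D,c_1,c_2$ are three times continuously differentiable up to
$(x_*,a_*)$, and $D$ vanishes there to third order.

\begin{lemma}\label{cube}
There are $\theta_1,\theta_2\ge0$ such that, as $X,Y\downarrow0$,
\[
D(x_*e^{-X},a_*e^{-Y})=(\theta_1X+\theta_2Y)^3+o(X^3+Y^3).
\]
\end{lemma}
\begin{proof}
Let $P(X,Y)$ be the cubic Taylor term, so that
$S=1+\sqrt P+o((X+Y)^{3/2})$. Divide the sum of $n$ independent steps by $n^{2/3}$.
Its Laplace transform tends to $\exp\sqrt P$ for $X,Y\ge0$. The sums have mean
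zero, so this also shows that they are tight.

The limit law is strictly stable of index $3/2$, or is concentrated at 0. Its
Laplace transform is finite on the quadrant, so its L\'evy measure lies in the
quadrant. Hence \cite[\S14]{Sato} there is a finite measure $\pi$ on $[0,1]$ with
\[
\sqrt{P(X,Y)}=\int(qX+(1-q)Y)^{3/2}\,d\pi(q).
\]
Put $Y=1$ and continue $X$ through the upper half-plane to $-\lambda<0$. The real
part of the right side becomes $\int(1-q-q\lambda)_+^{3/2}d\pi$, and its imaginary
part becomes $-\int(q\lambda-1+q)_+^{3/2}d\pi$. Since $P$ is real, one of these
vanishes for every $\lambda>0$. So the support of $\pi$ has at most one point.
\end{proof}

The next lemma says that both labels take part in the singularity. It is the only
place where the exact coefficients of \eqref{main} matter.

\begin{lemma}\label{both}
Both $\theta_1$ and $\theta_2$ are positive.
\end{lemma}
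\begin{proof}
The notation introduced in this proof is local to it. Replace $T$ by its linear
Taylor polynomial at $(x_*,a_*)$, and redefine $Q=B+xT$, $U$ and $N$ accordingly.
This changes neither their values nor their first derivatives at that point. Put
\[
m=N-d,\qquad e=E(T)=yb^2+Qm-AN.
\]
By \eqref{disc}, the difference $T-T_0$ now vanishes to second order. Hence so does
$xm+U=2x(T-T_0)$, and $e$ agrees with $-xv^2D/4$ through order three. If
$\theta_1\theta_2=0$, then $e_{xxa}=e_{xaa}=0$. We will show that a positive
combination of these two derivatives is positive.

Everything below is evaluated at $(x_*,a_*)$. Set
\begin{gather*}
u=U/x=-m,\qquad p=-m_a=a^{-2}-2-T_a,\qquad k=m_x=T_x+v/y,\\
\nu=U_x/u,\qquad r=T_a/p,\qquad J=yA'-A.
\end{gather*}
The gradient of $xm+U$ vanishes, so $Q_a=xp$ and $xk=u(1-\nu)$. In particular
$p>0$, $a^2<1/2$ and $\nu<1$. The equations $e_a=e_{xa}=e_{aa}=e_{xx}=0$ read
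\begin{align}
2xup&=2yb+A,& up(r-1+2\nu)&=2b+A',\label{e12}\\
xuz''&=uB''+2xp^2-2y,& uT_x&=\nu uk+\frac v{y^2}(J-xu)-\frac N2A''.\label{e34}
\end{align}
We also have
\begin{align*}
e_{xxa}/2&=kT_a-pT_x-xpv/y^2+(p+1)A''/2,\\
e_{xaa}/2&=1+kB''/2-pT_a+\nu uz''/2.
\end{align*}
Eliminate $T_x$ and $z''$ by \eqref{e34}, and use $N+u=d$. The terms
$\pm p(r-\nu)$ cancel, and we get
\begin{equation}\label{comb}
\frac{e_{xxa}}{2k}+\frac{e_{xaa}}{2p}=\frac{\Gamma_1}k+\frac{\Gamma_2}{xp},
\end{equation}
where
\[
\Gamma_1=\frac{A''}2\Bigl(1+\frac{pd}u\Bigr)-\frac{pvJ}{uy^2},\qquad
\Gamma_2=x+\frac{uB''}2-\nu y.
\]

Write $J=J_0+J_1$ with $J_0=ty^2$. Lemma~\ref{trees}(b) gives
\[
J_1\ge\frac{4J_0}v,\qquad \frac{y^2A''}2\ge J+\frac{J_1}2,\qquad
B''-\frac{B'}b\ge6t^2b,\qquad \nu\ge\frac{2x}y.
\]

To bound $\Gamma_1$, let $\lambda=ap/u=aQ_a/U\ge1$. Then $u\le ap<1/a<z$, so
$d>2u$. Also $d>4$, which implies $d\ge av$ and $d\ge4a$. We have
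\[
y^2\Gamma_1\ge J(1-\lambda)+\frac{\lambda d}{2a}J_1.
\]
One half of the last term is at least $\lambda J_0$. The other half, together with
$J_1(1-\lambda)$, is at least $J_1d/(4a)\ge J_1u^2/2$. So $y^2\Gamma_1>J_1u^2/2$.
Since $k\le u/x$ and $xup\ge y$, we obtain
\begin{equation}\label{g1}
\frac{\Gamma_1}k>\frac{J_1xu}{2y^2}\ge\frac{J_1}{2xup^2}.
\end{equation}

To bound $\Gamma_2$, note that \eqref{e12} gives
$\nu y=y(1-r)/2+x+J/(2up)$. Also $B'=xp(1-r)>0$, so $uB'/(2b)\ge y(1-r)/2$. Hence
\[
\Gamma_2\ge3t^2bu-\frac J{2up}.
\]
Now $0<y(1-\nu)\le1-x$. So $y<2$ and $u/x=k/(1-\nu)\ge v$. Therefore
$u^2p\ge vyb\ge1/t$, and $3t^2bu\ge J_0/(2up)$. Thus $\Gamma_2\ge-J_1/(2up)$.
Together with \eqref{g1}, this shows that \eqref{comb} is positive.
\end{proof}

\section{Where the logarithm comes from}

From now on we use the coordinates
\[
x=x_*e^{-X/\theta_1},\qquad a=a_*e^{-Y/\theta_2},\qquad Z=(X,Y),\qquad
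\re X,\ \re Y\ge0,
\]
and write $S(X,Y)$, $H_A(X)$, $H_B(Y)$ and so on. We put
$\ell(\tau)=\log(1/|\tau|)$.

Subtract from $A$ and $B$ their cubic Taylor polynomials in $X$ and $Y$, and
substitute in $D$. This gives
\begin{equation}\label{expand}
D=(X+Y)^3+f_1(X)+f_2(Y)+R(X,Y).
\end{equation}
Here $f_1$ and $f_2$ are positive multiples of the two Taylor remainders, and are
$o(|Z|^3)$. The derivatives of $R$ of order $m\le2$ are $O(|Z|^{4-m})$. Termwise
differentiation shows that $f_i'(\omega)=\omega^2\psi_i(\omega)$, where
\[
\psi_i(\omega)=\sum_{k\ge1}m_{i,k}\,h(k\omega/\theta_i),\qquad
h(\omega)=\int_0^1(1-q)(1-e^{-q\omega})\,dq,
\]
and the numbers $m_{i,k}$ are positive and summable.

The function $h$ maps the closed first quadrant into itself. For $\re\omega\ge0$ it
satisfies $|h(\omega)|\asymp\min(|\omega|,1)$ and
$|\omega h'(\omega)|\le C\min(|\omega|,1/|\omega|)$. For $\tau>0$, both
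$\tau h'(\tau)$ and $\im h(\ii\tau)=(\tau-\sin\tau)/\tau^2$ have order
$\min(\tau,1/\tau)$. Summing over $k$, we get for $|\omega|\asymp\tau$ that
\begin{equation}\label{psi}
|\psi_i(\omega)|\asymp\psi_i(\tau),\qquad
|\omega\psi_i'(\omega)|\le C\tau\psi_i'(\tau),\qquad
\im\psi_i(\ii\tau)\asymp\tau\psi_i'(\tau).
\end{equation}
On the positive axis $\psi_i$ is increasing and concave, and $\psi_i(0)=0$. Put
$\psi=\psi_1+\psi_2$.

Next we find complex zeros of $S-1$. Run the walk with steps $\xi$ from the origin
until its second coordinate equals $-1$. This happens almost surely, because
$\xi_2\ge-1$ has mean zero. Let $\phi(\tau)$ be the expectation of
$e^{-\ii\tau I/\theta_1}$, where $I$ is the first coordinate at that time. For small
real $\tau$, define $Y_\tau$ near 0 by $e^{-Y_\tau/\theta_2}=\phi(\tau)$.
Conditioning on the first step shows that
\[
S(\ii\tau,Y_\tau)=1.
\]
Since $I$ can be 0 or 1, we have $\re Y_\tau>0$ for small $\tau\ne0$. Put
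$s_\tau=\ii\tau+Y_\tau$. Changing the sign of $\tau$ conjugates everything, so we
state estimates for $\tau>0$.

\begin{lemma}\label{log}
As $\tau\downarrow0$, we have
\[
\psi_1(\tau)\sim\psi_2(\tau)\asymp\ell(\tau)^{-2},\qquad
\tau\psi'(\tau)\asymp\ell(\tau)^{-3},\qquad
s_\tau\sim\tau\sqrt{\psi_1(\tau)/3}.
\]
\end{lemma}
\begin{proof}
The function $S$ is continuously differentiable, so $D=D_X=D_Y=0$ at
$(\ii\tau,Y_\tau)$. The first equation and \eqref{expand} show that
$\eta:=s_\tau/\tau$ tends to 0. As $Y_\tau=-\ii\tau(1+\ii\eta)$, the other two give
\begin{equation}\label{two}
3\eta^2=\psi_1(\ii\tau)+O(\tau)=(1+\ii\eta)^2\psi_2(Y_\tau)+O(\tau).
\end{equation}

By concavity, $\psi_1(\tau)/\tau$ is bounded or tends to infinity. Suppose it is
bounded. Then $s_\tau=O(\tau^{3/2})$ and $\psi_2(\tau)=O(\tau)$, by \eqref{two} and
\eqref{psi}. So $D_Y=O(\tau^3)$ on the segment from $(\ii\tau,Y_\tau)$ to
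$(\ii\tau,-\ii\tau)$, and $D(\ii\tau,-\ii\tau)=O(\tau^{9/2})$. But the step $(0,-1)$
alone gives $\re(1-S(\ii\tau,-\ii\tau))\ge c\tau^2$. This contradicts $D=(S-1)^2$.

Therefore $\psi_1(\tau)/\tau\to\infty$ and $\psi'(\tau)\to\infty$. By \eqref{two},
we have $\psi_1\asymp\psi_2\asymp|\eta|^2$. Now take imaginary parts in
\eqref{two}, using $\psi_2(Y_\tau)=\psi_2(-\ii\tau)+O(|\eta|\tau\psi'(\tau))$:
\[
\im\psi_1(\ii\tau)+\im\psi_2(\ii\tau)
=\im\bigl((2\ii\eta-\eta^2)\psi_2(Y_\tau)\bigr)+o(\tau\psi'(\tau)).
\]
The left side has order $\tau\psi'(\tau)$, so $\tau\psi'=O(\psi^{3/2})=o(\psi)$.
By \eqref{psi}, it follows that $\psi_i(\omega)\sim\psi_i(\tau)$ whenever
$|\omega|\sim\tau$. Hence $3\eta^2\sim\psi_1(\tau)\sim\psi_2(\tau)$, and $\eta$ is
asymptotic to the positive square root because $\re\eta>0$.

The right side of the last display is now seen to have main term of order
$\psi^{3/2}$. So $\tau\psi'\asymp\psi^{3/2}$, and integration gives
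$\psi^{-1/2}\asymp\ell(\tau)$.
\end{proof}

In particular $\re Y_\tau\asymp\tau/\ell(\tau)$. Since
$\tau\psi'/\psi=O(1/\ell)$, the functions $\psi_i$ vary slowly, and even
$\psi_i(c\tau/\ell(\tau))\sim\psi_i(\tau)$. Define
\[
\rho_i(\omega)=\omega\sqrt{\psi_i(\omega)}.
\]
As $\omega\to0$ in the half-plane, we have
$\rho_i'(\omega)\sim\sqrt{\psi_i(|\omega|)}\asymp1/\ell(\omega)$. So $\rho_i'$ has
positive real part on a small half-disc, and $\rho_i$ is injective there. It takes
no negative values.

By \eqref{two}, we have $\rho_1(\ii\tau)^2-\rho_2(Y_\tau)^2=O(\tau^3)$, and hence
$\rho_1(\ii\tau)+\rho_2(Y_\tau)=O(\tau^2\ell(\tau))$. By Rouch\'e's theorem there
is a point $\widehat Y_\tau$ with
\begin{equation}\label{hat}
\rho_2(\widehat Y_\tau)=-\rho_1(\ii\tau),\qquad
\widehat Y_\tau-Y_\tau=O(\tau^2\ell(\tau)^2).
\end{equation}

\section{Trees with marked vertices}

In this section $\sigma$ is a series in $x$ and $a$ with nonnegative coefficients,
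whose norm $\|\sigma\|=\sigma(x_*,a_*)$ is finite. We put $H=\cG\sigma$.

\begin{lemma}\label{green}
We have $\|H_A\|+\|H_B\|\le C\|\sigma\|$. For $0<\delta\le1$, the value of $H$ at
$Z=(0,\delta)$ is at most $C\delta^{-3/2}\|\sigma\|$. If $\re X\ge0$ and
$\re Y>0$, then
\begin{equation}\label{kernel}
(S-1)\Bigl(H-\frac{H_A+H_B}2\Bigr)=c_1H_A+c_2H_B-\sigma.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{L}, the partial sum $K=\sum_{m<n}L^m\sigma$ satisfies
\[
(S-1)K=tyNK_A+ty(U/x)K_B-\sigma+L^n\sigma,\qquad \|L^n\sigma\|\le\|\sigma\|.
\]
Evaluating at $Z=0$ gives the first bound. Evaluating at $(0,\delta)$, where
$S-1\ge c\delta^{3/2}$, gives the second. So $H$ converges in the stated region,
and \eqref{kernel} follows from $H=\sigma+LH$ and \eqref{cc}.
\end{proof}

Choose linear functions $\lambda_1(X)$ and $\lambda_2(Y)$, positive at 0, such that
$\kappa=\lambda_1/c_1$ satisfies $\kappa c_2=\lambda_2+O(|Z|^2)$. This is possible
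because the slope of $\lambda_1$ can be chosen to cancel the term linear in $X$.
Put $F_1=\lambda_1H_A$ and $F_2=\lambda_2H_B$. By \eqref{kernel},
\begin{equation}\label{jump}
F_1(\ii\tau)+F_2(Y_\tau)=(\kappa\sigma)(\ii\tau,Y_\tau)+O(\tau^2|H_B(Y_\tau)|).
\end{equation}

We will solve this relation approximately by Cauchy's formula. Take a small
$\tau_0$, and let $\Gamma$ be the almost vertical curve $\zeta=\rho_1(\ii\tau)$,
$|\tau|\le\tau_0$. Close the segment $[-\ii\tau_0,\ii\tau_0]$ on the right by a
circular arc centered at 0. Do the same with the curve $\widehat Y_\tau$,
$|\tau|\le\tau_0$. For $0<u\le\tau_0/4$, define $r$ and $u'$ by
$r=\rho_1(u)=\rho_2(u')$. Then $u/2\le u'\le2u$.

Let $K$ be a rational function whose finite poles are simple and lie in $\{r,-r\}$.
Integrate $F_1K(\rho_1)\,d\rho_1$ over the first contour and
$F_2K(-\rho_2)\,d\rho_2$ over the second. With
$j(\tau)=F_1(\ii\tau)+F_2(\widehat Y_\tau)$, we get
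\begin{equation}\label{cauchy}
-F_1(u)\Res_rK+F_2(u')\Res_{-r}K
=\frac1{2\pi\ii}\int_\Gamma jK\,d\zeta+\text{(the two arc integrals)}.
\end{equation}
This holds for any functions $F_1,F_2$ that are analytic in the half-plane and
continuous up to its boundary.

We first apply \eqref{cauchy} to trees with one marked vertex. This tells us the
size of the series $V$ in \eqref{marks}.

\begin{lemma}\label{onemark}
There is a $c_3>0$ such that, for $\tau>0$, $\delta\ge0$ and $\tau+\delta\to0$,
\[
V(\ii\tau,Y_\tau+\delta)\sim c_3\,\frac{\psi(\tau+\delta)}{3s_\tau+\delta}.
\]
For complex $\delta$ with $|\delta|\le\frac12\re s_\tau$, the left side is
$O(1/(\tau\ell(\tau)))$.
\end{lemma}
\begin{proof}
Take $\sigma=Q/t$, so that $H=G$. By \eqref{disc} we have $Q=Q_0+xv(S-1)/2$, where
$Q_0=B+xT_0$ is three times continuously differentiable. So \eqref{kernel} becomes
\begin{equation}\label{G}
G=\frac{G_A+G_B}2-\frac{xv}{2t}+\frac\Phi{S-1},\qquad
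\Phi=c_1G_A+c_2G_B-\frac{Q_0}t.
\end{equation}
Subtract linear functions from $F_1$ and $F_2$, so as to absorb the linear Taylor
polynomial of $\kappa Q_0/t$. Then $\kappa\Phi=F_1(X)+F_2(Y)+O(|Z|^2)$, and $\Phi$
vanishes at $(\ii\tau,Y_\tau)$. In particular $F_1(0)+F_2(0)=0$. Since
$|G_B'(Y)|\le|G_B'(\re Y)|$, formula \eqref{hat} gives
\[
|j(\tau)|\le C\tau^2\ell(\tau)^2\bigl(1+|G_B'(c\tau/\ell(\tau))|\bigr).
\]

Use \eqref{cauchy} with $K=1/(\zeta+r)$. The arc integrals are analytic in $r$ at
0. If $j=O(|\zeta|^\gamma)$, then the integral over $\Gamma$ is a constant plus
$O(r^\gamma)$ when $0<\gamma<1$, and a linear function of $r$ plus $O(r^\gamma)$
when $1<\gamma<2$.

As $G_B$ is bounded and convex, $G_B'(u)=O(1/u)$, so we may take $\gamma=0.95$.
This gives $G_B(0)-G_B(u)=O(u^{0.95})$, and hence $G_B'(u)=O(u^{-0.05})$. Now we
may take $\gamma=1.9$, and we find a real constant $c_0$ with
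\begin{equation}\label{F2}
F_2(u)=F_2(0)+c_0\rho_2(u)+O(u^{1.9}).
\end{equation}

If $c_0=0$, then $\Phi/(S-1)\to0$ at $(0,u)$ as $u\downarrow0$. By \eqref{G}, the
value of $G$ there is eventually smaller than $(G_A+G_B)/2$, which is impossible.
So $c_0\ne0$.

By \eqref{F2}, $G_B'(0)$ is finite and $F_2'(0)=0$. The function
$\chi(Y)=G_B'(Y)-G_B'(0)$ has the form $\sum n_k(1-e^{-kY/\theta_2})$ with
$n_k\ge0$. So $c_0>0$, and the monotone density theorem \cite[\S1.7]{BGT} gives
$\lambda_2(0)\chi(u)\sim c_0\sqrt{\psi_2(u)}$. Termwise comparison shows that
\[
|\chi(Y)-\chi(|Y|)|\le C\bigl(\chi(2|Y|)-\chi(\tfrac12\re Y)\bigr).
\]
Hence $\lambda_2(0)\chi(Y)\sim c_0\sqrt{\psi_2(|Y|)}$ as $Y\to0$ in any region
$\re Y\ge c|Y|/\ell(Y)$.

As $G_B'$ is bounded, we have
$\partial_Y(\kappa\Phi)=\lambda_2(0)\chi(Y)+O(|Z|)$. Integrating from $Y_\tau$
gives
\[
(\kappa\Phi)(\ii\tau,Y_\tau+\delta)\sim c_0\,\delta\sqrt{\psi_2(\tau+|\delta|)}
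\]
in both ranges of $\delta$. Next, \eqref{expand} gives
$D_{YY}=6(X+Y)+O(|Z|\psi(|Z|))$. In both ranges the error is negligible, by
Lemma~\ref{log}. Since $D=D_Y=0$ at $(\ii\tau,Y_\tau)$, we get
\[
(S-1)^2=D(\ii\tau,Y_\tau+\delta)\sim\delta^2(3s_\tau+\delta).
\]
So by \eqref{G}, $G^2$ is asymptotic to a positive multiple of
$\psi(\tau+|\delta|)/(3s_\tau+\delta)$. This tends to infinity, so
$V\sim(2ty_*/x_*)G^2$, where $y_*=1+x_*$. Both claims follow.
\end{proof}

For a general $\sigma$ we need bounds that do not involve $\|\sigma\|$. Let
$\zeta_0=\rho_1(\ii\tau_0)$, and from now on take
\[
K(\zeta)=\Bigl(1-\frac\zeta{\zeta_0}\Bigr)^2
\Bigl(1-\frac\zeta{\overline{\zeta_0}}\Bigr)^2\frac{2r}{r^2-\zeta^2}.
\]
Put $M(u)=H_A(u)+H_B(u)$, which is a decreasing function, and
\[
I(u)=\frac1{2\pi\ii}\int_\Gamma(\kappa\sigma)(\ii\tau,Y_\tau)K\,d\zeta,\qquad
\cJ=\int_{-\tau_0}^{\tau_0}|\sigma(\ii\tau,Y_\tau)|\frac{d\tau}{\ell(\tau)}.
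\]

\begin{lemma}\label{transfer}
If $\tau_0$ is small enough, then there is a $C$ such that, for all $\sigma$ and
all $0<u\le\tau_0/4$,
\[
M(u)\le C\cJ u^{-5/4},\qquad |I(u)|\le CM(u/2)+C\cJ u^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $\cN=\sup_{0<u\le\tau_0}(u/\tau_0)^{5/4}M(u)$, which is finite by
Lemma~\ref{green}. Until we fix $\tau_0$, our constants do not depend on it. The
left side of \eqref{cauchy} lies between $cM(2u)$ and $CM(u/2)$.

We have $|H_B(Y)|\le M(\re Y)$ and $|H_B'(Y)|\le CM(\frac12\re Y)/\re Y$. So
\eqref{hat} and \eqref{jump} give
\[
|j(\tau)-(\kappa\sigma)(\ii\tau,Y_\tau)|\le C\tau\ell(\tau)^3M(c\tau/\ell(\tau))
\le C\cN\tau_0^{3/4}(\tau_0/\tau)^{1/2}.
\]
On $\Gamma$ we have $|K|\le Cr/(r^2+|\zeta|^2)$. Moreover $|\zeta|/r$ lies, up to
constant factors, between $(\tau/u)^{0.9}$ and $(\tau/u)^{1.1}$. Hence this error
contributes $O(\cN\tau_0^{3/4}(\tau_0/u)^{1/2})$ to \eqref{cauchy}.

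At a point $\omega$ of either arc, $|F_i(\omega)|\le C\cN(\tau_0/\re\omega)^{5/4}$.
The polynomial factor of $K$ has double zeros at the ends of the arc, so it is
$O((\re\omega/\tau_0)^2)$ there. The arcs therefore contribute
$O(\cN r/|\zeta_0|)=O(\cN(u/\tau_0)^{1/2})$. We have shown that
\begin{equation}\label{closed}
cM(2u)\le|I(u)|+C\cN\vartheta(u),\qquad |I(u)|\le CM(u/2)+C\cN\vartheta(u),
\end{equation}
where $\vartheta(u)=\tau_0^{3/4}(\tau_0/u)^{1/2}+(u/\tau_0)^{1/2}$.

Let $0<\gamma<1/4$. Use the first inequality for $u\le\gamma\tau_0$, and the
monotonicity of $M$ for larger arguments. This gives
\[
\cN\le C\gamma^{-5/4}\sup_{u\le\gamma\tau_0}(u/\tau_0)^{5/4}|I(u)|
+C\cN\bigl(\gamma^{1/2}+\tau_0^{3/4}\gamma^{-1/2}\bigr).
\]
Fix $\gamma$, and then $\tau_0$, so small that the last term is at most $\cN/2$.
Since $|I(u)|\le C\cJ/r\le C\cJ\ell(u)/u$, we get $\cN\le C\cJ$. This is the first
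claim, and \eqref{closed} gives the second.
\end{proof}

For $\delta>0$, let $V^\delta(X,Y)=V(X,Y+\delta)$. Then $t^2(\cG V^\delta)_{00}$
counts trees with root label $(0,0)$ and two marked vertices, with an extra weight
$e^{-\delta j/\theta_2}$. Here $j$ is the second label of the last common ancestor
of the marked vertices.

\begin{proposition}\label{twomarks}
As $\delta\downarrow0$, we have
$(\cG V^{\delta^2}-\cG V^\delta)_{00}\asymp1/\ell(\delta)$.
\end{proposition}
\begin{proof}
The series $\sigma=V^{\delta^2}-V^\delta$ has nonnegative coefficients and finite
norm. Put $\tau_1=\delta\ell(\delta)^3$. All values below are taken at
$(\ii\tau,Y_\tau)$, and all integrals are with respect to $d\tau/\ell(\tau)$.

For $\tau_1\le\tau\le\tau_0$, the second part of Lemma~\ref{onemark} and Cauchy's
estimate give $|\sigma|\le C\delta/\tau^2$. This range contributes
$O(\ell(\delta)^{-3})$.

For $\tau\le\tau_1$ we use the first part of that lemma. For
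$\delta'\in\{\delta,\delta^2\}$, it gives
\[
|V^{\delta'}|\le\frac C{\tau\ell(\tau)}\quad(\tau\ge\delta'),\qquad
|V^{\delta'}|\le\frac C{\delta'\ell(\delta')^2}\quad(\tau\le\delta').
\]
So the integral of $|V^\delta|$ is $O(\log\ell(\delta)/\ell(\delta)^2)$, and that
of $|V^{\delta^2}|$ is $O(1/\ell(\delta))$. The argument of $V^{\delta^2}$ tends to
0 uniformly in this range. For $\delta^{1.9}\le\tau\le\delta$ its size is of order
$1/(\tau\ell(\tau))$, so its integral has real part of order $1/\ell(\delta)$.

Thus $\cJ\le C/\ell(\delta)$, and Lemma~\ref{transfer} gives the upper bound, since
$H_{00}\le M(u)$.

For the lower bound, fix $u$. On the range $|\tau|\le\tau_1$, the kernel $K$ tends
to $2/r$ and $\kappa$ tends to $\kappa(0)>0$. So $|I(u)|\ge c/(r\ell(\delta))$ for
all small $\delta$, where $c$ does not depend on $u$. Since
$1/r\asymp\ell(u)/u$ is much larger than $u^{-1/2}$, Lemma~\ref{transfer} gives a
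fixed $u$ with
\[
M(u/2)\ge c/\ell(\delta),\qquad M(u/4)\le C/\ell(\delta).
\]
The terms of $M(u/2)$ of index greater than $k$ add up to at most
$e^{-cku}M(u/4)$. Hence one of a fixed finite set of coefficients of $H$ is at
least $c/\ell(\delta)$. As $H\ge LH$, Lemma~\ref{trees}(c) gives the same bound for
$H_{00}$.
\end{proof}

\section{Enumerative results}

Apply Proposition~\ref{twomarks} to $\delta,\delta^2,\delta^4,\dots$ and add the
results. By \eqref{marks} and monotone convergence, $W''(t_c)$ is finite, and
\begin{equation}\label{damped}
W''(t_c)-(\cG V^\delta)_{00}\asymp1/\ell(\delta).
\end{equation}
It remains to pass from the labels of a tree to its size.

\begin{theorem}\label{sing}
The number $W''(t_c)$ is finite. As $\varepsilon\downarrow0$,
\[
W''(t_c)-W''((1-\varepsilon)t_c)\asymp\frac1{\log(1/\varepsilon)}.
\]
\end{theorem}
\begin{proof}
The left side has the order of
\begin{equation}\label{abel}
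\sum_nn^2w_nt_c^n\min(1,\varepsilon n).
\end{equation}
By Lemma~\ref{trees}(a), the left side of \eqref{damped} with $\delta=\varepsilon$
is at most a constant times \eqref{abel}. This proves the lower bound.

For the upper bound, let a subscript $\varepsilon$ mean that $t_c$ is replaced by
$(1-\varepsilon)t_c$. Write $\|\cdot\|_\delta$ for the value at $Z=(0,\delta)$, and
$\|\sigma\|'=\sum(1+j)\sigma_{ij}x_*^ia_*^j$.

Coefficientwise, $Q-Q_\varepsilon\le\varepsilon t_cG$. Also $\|Q\|'$ is finite, by
Lemma~\ref{drift}. So Lemma~\ref{green} gives
\[
\|Q-Q_\varepsilon\|\le\|Q-Q_\varepsilon\|_\delta+\|Q\|-\|Q\|_\delta
\le C\varepsilon\delta^{-3/2}+C\delta.
\]
Taking $\delta=\varepsilon^{2/5}$, we see that $\|Q-Q_\varepsilon\|$ and the
operator norm of $L-L_\varepsilon$ are $O(\varepsilon^{2/5})$.

Next, $L$ is dominated by the walk with steps $\xi$, killed when its second
coordinate reaches $-1$. Starting from height $j$, this happens at time $m$ with
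probability at most $C(j+1)m^{-3/2}$. This follows from the hitting time theorem
and the concentration inequality for sums of independent variables. Hence
$\|L^k\sigma\|\le Ck^{-1/2}\|\sigma\|'$.

If $0\le\sigma_\varepsilon\le\sigma$, then
\[
\cG\sigma-\cG_\varepsilon\sigma_\varepsilon\le\cG(\sigma-\sigma_\varepsilon)
+\sum_{m<k}(L^m-L_\varepsilon^m)\sigma+\cG L^k\sigma.
\]
With $k=\lceil\varepsilon^{-1/10}\rceil$, Lemma~\ref{green} yields
\begin{equation}\label{stable}
\|\cG\sigma-\cG_\varepsilon\sigma_\varepsilon\|_\delta
\le C\delta^{-3/2}\bigl(\|\sigma-\sigma_\varepsilon\|
+\varepsilon^{1/20}\|\sigma\|'\bigr).
\end{equation}

For $\sigma=Q/t$, this bounds $\|G-G_\varepsilon\|_\delta$ by
$C\delta^{-3/2}\varepsilon^{1/20}$. By \eqref{marks}, it follows that
$\|V^\delta-V_\varepsilon^\delta\|\le C\delta^{-3}\varepsilon^{1/20}$. Also
$\|V^\delta\|'\le C\delta^{-1}\|V\|_{\delta/2}\le C\delta^{-4}$. Now apply
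\eqref{stable} to $\sigma=V^\delta$, with the norm $\|\cdot\|_1$ on the left. We get
\[
(\cG V^\delta)_{00}
\le(\cG_\varepsilon V^\delta_\varepsilon)_{00}+C\delta^{-4}\varepsilon^{1/20}
\le W''((1-\varepsilon)t_c)+C\delta^{-4}\varepsilon^{1/20}.
\]
The upper bound follows from \eqref{damped} with $\delta=\varepsilon^{1/100}$.
\end{proof}

\begin{corollary}\label{tail}
As $n_0\to\infty$, we have $\sum_{n>n_0}n^2w_n\mu^{-n}\asymp1/\log n_0$.
\end{corollary}
\begin{proof}
For $\varepsilon=1/n_0$, the sum \eqref{abel} is at least this tail. For
$\varepsilon=1/n_0^2$, it is at most this tail plus $O(1/n_0)$.
\end{proof}

This settles the values of the exponents in the conjecture of \cite{DEG}.

\begin{corollary}
If $w_n\asymp\mu^nn^{-\alpha-1}(\log n)^{-\lambda}$, then $\alpha=2$ and
$\lambda=2$.
\end{corollary}
\begin{proof}
For any other pair of exponents, the sum in Corollary~\ref{tail} diverges or has a
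different order.
\end{proof}

\begin{theorem}
The number of 3-stack-sortable permutations of length $n$ is not a $P$-recursive
function of $n$. In other words, $W(t)$ is not $D$-finite, and in particular it is
not algebraic.
\end{theorem}
\begin{proof}
Otherwise $W''(t)$ would be a finite sum of terms of the form \eqref{fuchs}. If
such a sum has a finite limit at $t_c$, then it approaches that limit at least as
fast as some positive power of $t_c-t$. This contradicts Theorem~\ref{sing}.
\end{proof}

\end{document}
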